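\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{resultx}{Result}
\renewcommand{\theresultx}{\Alph{resultx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\field}{\mathbf k}
\newcommand{\Mon}{\mathcal M}
\newcommand{\Cone}{\mathcal C}
\newcommand{\Tab}{\mathbb T}
\DeclareMathOperator{\Rk}{Rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ev}{ev}

\title{Realizability of Signed Barcodes and the Existence of Positive Rank Decompositions in Multi-Parameter Persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

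\begin{document}

\begin{abstract}
The signed barcode writes the rank invariant of a multi-parameter persistence module as an integer combination of rectangles. In this paper we ask which signed barcodes come from actual modules, and whether the signs can be removed by allowing other shapes. The answers depend sharply on the height of the indexing grid. With at most three rows, we characterize the rank invariants by an explicit integer linear system that does not depend on the field. As a consequence, finitely many modules generate all rank invariants with non-negative coefficients, although these grids are of wild representation type in general. With four rows this fails: we give a grid on which no finite family of modules suffices, even with real coefficients. With five rows, the problem contains the representability problem for arbitrary subspace arrangements, and it is undecidable whether some positive multiple of a given signed barcode comes from a module.
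\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
Fix a field $\field$. A \emph{persistence module} over a poset $P$ is a functor $M$ from $P$ to the finite-dimensional $\field$-vector spaces. Its \emph{rank invariant}~\cite{CZ} is the function
\[ \Rk M(p,q)=\rank\,[M(p)\to M(q)],\qquad p\le q. \]
When $P$ is the chain $[n]=\{1,\dots,n\}$, the module is a direct sum of interval modules, and these form its barcode. In particular, every rank invariant is a sum of rank invariants from a fixed finite list. Moreover, an integer-valued function is a rank invariant exactly when the multiplicities obtained from it by inclusion-exclusion are non-negative.

One would like to have the same picture on the grid $G_{n,h}=[n]\times[h]$, which has $n$ columns and $h$ rows. Botnan, Oppermann and Oudot~\cite[Example~1.2]{BOO} showed that, already on $G_{3,3}$, a rank invariant need not be a sum of rank invariants of interval modules. They therefore allowed negative coefficients, and proved that the rank invariants of the rectangle modules form a basis of the group of \emph{all} integer-valued functions on comparable pairs~\cite[Section~2.2]{BOO}. The coordinates of $\Rk M$ in this basis are the \emph{signed barcode} of~$M$.

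This leaves two questions. Since every function has a signed barcode, which signed barcodes belong to modules? And are the signs forced by the rank invariant itself, or only by the decision to use intervals as bars? Both are questions about the following objects.

\begin{definition}
Let $G$ be a finite grid. A function on the comparable pairs of $G$, or the corresponding signed barcode, is \emph{realizable} if it equals $\Rk M$ for some module $M$ over $G$. The realizable functions form a monoid $\Mon(G)$ under addition, and we write $\Cone(G)$ for the set of their finite non-negative real combinations. A \emph{positive dictionary} for $G$ is a family of modules whose rank invariants generate $\Mon(G)$.
\end{definition}

The indecomposable modules always form a positive dictionary, so the issue is whether a finite one exists. Representation type does not settle this. Long grids with two rows are wild~\cite{BBOS}, yet their interval modules form a positive dictionary, as one sees from the induced matchings of Bauer and Lesnick~\cite{BL}.

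\subsection{Three rows: a realizability criterion}
A module over $G_{n,3}$ is a pair of composable morphisms $A\to B\to C$ of one-parameter modules. Its rank invariant amounts to six barcodes: those of $A$, $B$, $C$, and those of the three images. We determine exactly which sextuples occur. The answer is given by \emph{patterns}, which are sequences of triangular integer matrices subject to linear interlacing inequalities (Definition~\ref{def:pattern}).

\begin{resultx}[Theorem~\ref{thm:three} and Corollary~\ref{cor:three}]\label{res:A}
Realizability over $G_{n,3}$ is equivalent to the solvability in integers of an explicit linear system with $O(n^3)$ unknowns and constraints, the same for every field. Every grid with at most three rows has a finite positive dictionary.
\end{resultx}

The criterion also has a meaning on grids of arbitrary height. It characterizes the part of the rank invariant given by rectangles that meet at most three rows (Corollary~\ref{cor:band}).

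\subsection{Four rows: the signs are unavoidable}
Result~\ref{res:A} is sharp.

\begin{resultx}[Theorem~\ref{thm:four} and Corollary~\ref{cor:thick}]\label{res:B}
Over every field, the cone $\Cone(G_{161,4})$ is not finitely generated. Hence all grids with $h$ rows have finite positive dictionaries if and only if $h\le3$. Over $\R^d$ with $d\ge2$, no family of modules of bounded pointwise dimension generates the rank invariants of finitely presented modules with non-negative coefficients.
\end{resultx}

Thus no enlargement of the class of intervals by bars of bounded thickness can remove the signs from the signed barcode. The obstruction comes from pairs of commuting operators. If two such operators have no common kernel, then their images span the whole space. However, a common kernel of dimension one allows the span of the images to have any codimension. The work lies in forcing a commutation relation with the ranks available on four rows.

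\subsection{Five rows: universality}
With one more row, the signed barcode can encode any configuration of subspaces.

\begin{resultx}[Theorem~\ref{thm:five} and Corollary~\ref{cor:five}]\label{res:C}
For every $m$ there are $n$ and an injective linear map $\Theta$, from functions on the non-empty subsets of $[m]$ to functions on the comparable pairs of $G_{n,5}$, such that $\Theta(f)$ is realizable over $\field$ if and only if $f$ is the rank function of an arrangement of $m$ subspaces over $\field$. It is undecidable whether a signed barcode on five rows has a realizable positive multiple.
\end{resultx}

On three rows, the last question is a linear program of polynomial size.

\subsection{Related work}
Carlsson and Zomorodian~\cite{CZ} showed that multi-parameter modules have continuous moduli, and proposed the rank invariant as a discrete substitute. Results~\ref{res:B} and~\ref{res:C} locate the point at which the set of values of this substitute stops being combinatorial. The criteria for injections and surjections of one-parameter modules that we use are due to Bauer and Lesnick~\cite{BL}. Describing a module by subspaces of a single vector space is in the spirit of Miller's fringe presentations~\cite{Miller}. We are not aware of an earlier characterization of rank invariants beyond two rows. Our questions are analogous to those answered by Boij--S\"oderberg theory for Betti tables~\cite{ES} and by hives for Horn's problem~\cite{KT}. The sweep behind Result~\ref{res:A} was suggested by the relation between sheaves and normal rulings of Legendrian fronts~\cite{STZ}, which we do not use.

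Our proofs go through configurations of flags. When the dimensions of \emph{all} multiple intersections are prescribed, three flags are combinatorial~\cite{SSV,EL}, and Lemma~\ref{lem:strict} is close to this fact. Four flags are then universal, by a theorem of Billey and Vakil~\cite{BV}. The rank invariant only sees \emph{pairwise} intersections, so their construction does not apply here.

The undecidability in Result~\ref{res:C} comes from combining our reduction with a theorem of K\"uhne and Yashfe~\cite{KY}. Kinser~\cite{Kinser} asked whether the cone of subspace arrangements is polyhedral, and a recent preprint~\cite{LRC} gives a negative answer. Our reduction transports such statements to five rows. It is not available on four rows, and the proof of Result~\ref{res:B} is independent of that work.

\subsection{Outline of the paper}
In Section~\ref{sec:three} we prove the criterion for three rows. In Section~\ref{sec:flags} we show that modules with $h$ rows encode the pairwise positions of $h$ flags. We apply this to four flags in Section~\ref{sec:four} and to five flags in Section~\ref{sec:five}. Section~\ref{sec:discussion} discusses what remains open. All vector spaces are finite-dimensional, and flags may have repeated members.

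\section{Realizability on three rows}\label{sec:three}

The idea of this section is to sweep a module by birth times rather than by columns. We will see that the only information that has to be carried along such a sweep is a vector space with two nested flags, and that the possible transitions are governed by linear inequalities. Fix $n\ge1$.

\subsection{Ladder spaces}

\begin{definition}
A \emph{ladder space} is a vector space $V$ with two flags
\[ 0=K_0\subseteq\dots\subseteq K_{n+1}=V,\qquad 0=L_0\subseteq\dots\subseteq L_{n+1}=V, \]
such that $K_t\subseteq L_t$ for all $t$. A \emph{strict injection} is an injective linear map for which the flags of the source are the preimages of those of the target. A \emph{strict surjection} is a surjective linear map for which the flags of the target are the images of those of the source.
\end{definition}

For subspaces $S\subseteq S'\subseteq V$, we regard $S'/S$ as a ladder space with flags $(K_t\cap S'+S)/S$ and $(L_t\cap S'+S)/S$.

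Any two flags have a common adapted basis. The \emph{level} of a vector $v$ of such a basis is the pair $(a,b)$, where $a$ is the least index with $v\in L_a$ and $b$ is the least index with $v\in K_b$. We have $1\le a\le b\le n+1$. The \emph{type} of $V$ is the upper triangular matrix $m$ whose entry $m(a,b)$ counts the basis vectors of level $(a,b)$. It does not depend on the basis, because
\[ \dim(L_t\cap K_{t'})=\sum_{a\le t,\ b\le t'}m(a,b). \]
Types classify ladder spaces, and every upper triangular matrix of non-negative integers is a type.

Call a matrix \emph{initially positive} if, in each row and in each column, the sum of the first $t$ entries is non-negative for every $t$. Call it \emph{finally positive} if the same holds for the last $t$ entries.

\begin{lemma}\label{lem:strict}
Let $V,V'$ be ladder spaces of types $m,m'$.
\begin{enumerate}
\item There is a strict injection $V\to V'$ if and only if $m'-m$ is initially positive.
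\item There is a strict surjection $V'\to V$ if and only if $m'-m$ is finally positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $V\subseteq V'$ is strict. The image of $L_t(V')\cap K_{t'}(V')$ in $V'/V$ has dimension $\sum_{a\le t,\,b\le t'}(m'-m)(a,b)$. This number is non-decreasing in $t$ and in $t'$, which says that $m'-m$ is initially positive.

For the converse, remove a common direct summand from $V$ and $V'$, so that no level occurs in both. This does not change $m'-m$. Fix adapted bases. In row $a$, and for every $t$, the space $V$ has at most as many basis vectors with $b\le t$ as $V'$ has. Matching these vectors in increasing order of $b$ gives an injection $\varphi$ from the basis of $V$ to that of $V'$ that preserves $a$ and does not increase $b$. As no level is shared, $\varphi$ strictly decreases $b$. Likewise, the columns give an injection $\psi$ that preserves $b$ and strictly decreases $a$.

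The linear map $f=\varphi+\psi$ respects both flags. On the graded pieces of $L$ it acts as $\varphi$, and on those of $K$ it acts as $\psi$. So $f$ is injective on the graded pieces of both flags, and hence is a strict injection.

For (2), give the dual of $V$ the nested flags $L_{n+1-t}^\perp\subseteq K_{n+1-t}^\perp$. Duality exchanges strict surjections and strict injections. It also replaces the level $(a,b)$ by $(n+2-b,n+2-a)$, so it exchanges final and initial positivity.
\end{proof}

The next lemma is the reason why the sweep can forget its past.

\begin{lemma}\label{lem:amalgam}
Let $\pi\colon F\to Q$ be a strict surjection and $Q\subseteq Q'$ a strict injection. Then there are a strict injection $F\subseteq F'$ and a strict surjection $\pi'\colon F'\to Q'$ that extends $\pi$ and has the same kernel.
\end{lemma}

\begin{proof}
Choose an adapted basis of $Q'/Q$. For each basis vector $\rho$, of level $(a_\rho,b_\rho)$, choose lifts $x_\rho\in L_{a_\rho}(Q')$ and $y_\rho\in K_{b_\rho}(Q')$. Both lie in $L_{b_\rho}(Q')$. Hence $y_\rho-x_\rho\in L_{b_\rho}(Q)$, and we can write $y_\rho-x_\rho=\pi(z_\rho)$ with $z_\rho\in L_{b_\rho}(F)$.

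Let $F'=F\oplus\bigoplus_\rho\field\,\xi_\rho$, set $\pi'(\xi_\rho)=x_\rho$, and define
\[ L_t(F')=L_t(F)+\langle \xi_\rho : a_\rho\le t\rangle,\qquad K_t(F')=K_t(F)+\langle \xi_\rho+z_\rho : b_\rho\le t\rangle . \]
The choice of $z_\rho$ gives $K_t(F')\subseteq L_t(F')$, and these flags induce the given ones on $F$. The space $L_t(Q')$ is spanned by $L_t(Q)$ and the $x_\rho$ with $a_\rho\le t$. Similarly, $K_t(Q')$ is spanned by $K_t(Q)$ and the $y_\rho$ with $b_\rho\le t$. So $\pi'$ is a strict surjection. Its kernel is that of $\pi$, because the $x_\rho$ are independent modulo $Q$.
\end{proof}

\subsection{Patterns and the criterion}

\begin{definition}\label{def:pattern}
A \emph{pattern} is a sequence $m_0=0,\ m'_1,\ m_1,\ \dots,\ m'_n,\ m_n$ of upper triangular $(n+1)\times(n+1)$ matrices of non-negative integers such that, for each $s\in[n]$, the matrix $m'_s-m_{s-1}$ is initially positive and the matrix $m'_s-m_s$ is finally positive.
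\end{definition}

For a ladder space $V$ of type $m$, put
\[ \kappa^2_t(m)=\sum_{a,\ b>t}m(a,b)=\dim V/K_t,\qquad \kappa^3_t(m)=\sum_{a>t,\ b}m(a,b)=\dim V/L_t . \]
We also write $\kappa^j_t(V)$ for these numbers. They are additive: $\kappa^j_t(S'/S)=\kappa^j_t(S')-\kappa^j_t(S)$. A pattern determines four functions of $s\le t$ in $[n]$:
\begin{equation}\label{eq:pattern}
r_{ij}(s,t)=\sum_{u=1}^{s}\left(\kappa^j_t(m'_u)-\kappa^j_t(m_{u+1-i})\right),\qquad i\in\{1,2\},\ j\in\{2,3\}.
\end{equation}

\begin{proposition}\label{prop:core}
Four functions $r_{12},r_{22},r_{23},r_{13}$ are of the form~\eqref{eq:pattern} if and only if there are modules $X\hookrightarrow B\twoheadrightarrow Y$ over $[n]$ for which they give the ranks of $X_s\to X_t$, $B_s\to B_t$, $Y_s\to Y_t$ and $X_s\to Y_t$, respectively.
\end{proposition}

\begin{proof}
Consider a ladder space $V$ with two increasing chains of subspaces $E_s\subseteq F_s$, for $0\le s\le n$, where $E_0=F_0=0$. It gives modules $X\hookrightarrow B\twoheadrightarrow Y$ by
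\[ X_s=E_s/(E_s\cap K_s),\qquad B_s=F_s/(F_s\cap K_s),\qquad Y_s=F_s/(F_s\cap L_s). \]
Their ranks are $r_{1j}(s,t)=\kappa^j_t(E_s)$ and $r_{2j}(s,t)=\kappa^j_t(F_s)$.

Every diagram $X\hookrightarrow B\twoheadrightarrow Y$ arises in this way. Indeed, let $V$ have the bars of $B$ as a basis. For $s\in[n]$, let $F_s$ be spanned by the bars born by time $s$, and $K_s$ by the bars that end before $s$, so that $B_s=F_s/K_s$. Then take for $E_s$ and $L_s$ the preimages in $F_s$ of $X_s$ and of $\ker(B_s\to Y_s)$.

Given such chains, put $Q_s=F_s/E_s$ and $Q'_s=F_s/E_{s-1}$. The map $Q_{s-1}\to Q'_s$ is a strict injection by the modular law, and $Q'_s\to Q_s$ is a strict surjection. By Lemma~\ref{lem:strict}, the types $m_s$ of $Q_s$ and $m'_s$ of $Q'_s$ form a pattern. By additivity, for $\kappa=\kappa^j_t$ we have
\[ \kappa(E_s)-\kappa(E_{s-1})=\kappa(m'_s)-\kappa(m_s),\qquad \kappa(F_s)-\kappa(F_{s-1})=\kappa(m'_s)-\kappa(m_{s-1}). \]
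Summing over $s$ gives~\eqref{eq:pattern}.

It remains to show that every pattern comes from such chains. Lemma~\ref{lem:strict} provides ladder spaces of the prescribed types, with strict maps $Q_{s-1}\hookrightarrow Q'_s\twoheadrightarrow Q_s$. Start with $F_0=0$, and suppose we have a strict surjection $F_{s-1}\to Q_{s-1}$ with kernel $E_{s-1}$. Lemma~\ref{lem:amalgam} gives a strict injection $F_{s-1}\subseteq F_s$ and a strict surjection $F_s\to Q'_s$ with kernel $E_{s-1}$. Let $E_s$ be the kernel of the composite $F_s\to Q_s$, which is again a strict surjection. Then $V=F_n$ has the required chains.
\end{proof}

For a function $r$ on the comparable pairs of $G_{n,3}$, write $r_{ij}(s,t)=r((s,i),(t,j))$ and
\[ \beta_{ij}(s,t)=r_{ij}(s,t)-r_{ij}(s-1,t)-r_{ij}(s,t+1)+r_{ij}(s-1,t+1), \]
where terms with an index outside $[n]$ are zero. If $r$ is a rank invariant, then $\beta_{ij}(s,t)$ is the multiplicity of the bar $[s,t]$ in the image of row $i$ in row $j$.

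\begin{theorem}\label{thm:three}
An integer-valued function $r$ on the comparable pairs of $G_{n,3}$ is realizable if and only if the following hold:
\begin{enumerate}
\item $\beta_{11}\ge0$ and $\beta_{33}\ge0$;
\item for all $s\le t$, we have $\sum_{t'\ge t}(\beta_{11}-\beta_{12})(s,t')\ge0$ and $\sum_{s'\le s}(\beta_{33}-\beta_{23})(s',t)\ge0$;
\item there is a pattern satisfying~\eqref{eq:pattern}.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $r$ be the rank invariant of a module with rows $A\to B\to C$, and factor the two morphisms as $A\twoheadrightarrow X\hookrightarrow B\twoheadrightarrow Y\hookrightarrow C$. Condition (1) is clear, and (3) is Proposition~\ref{prop:core}. For (2), we have
\begin{align*}
\sum_{t'\ge t}\beta_{11}(s,t')&=\dim\big(\im(A_s\to A_t)/\im(A_{s-1}\to A_t)\big),\\
\sum_{s'\le s}\beta_{33}(s',t)&=\dim\big(\im(C_s\to C_t)\cap\ker(C_t\to C_{t+1})\big),
\end{align*}
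where $A_0=C_{n+1}=0$. The first space surjects onto its analogue for $X$, and the second contains its analogue for $Y$.

Conversely, (3) gives modules $X\hookrightarrow B\twoheadrightarrow Y$, and (1) gives modules $A$ and $C$ with barcodes $\beta_{11}$ and $\beta_{33}$. By (2), the bars of $X$ can be matched injectively to bars of $A$ with the same birth and no earlier death. This defines a surjection $A\to X$. Likewise, the bars of $Y$ can be matched injectively to bars of $C$ with the same death and no later birth, which defines an injection $Y\to C$. The resulting module $A\to B\to C$ has rank invariant~$r$.
\end{proof}

\begin{example}
Write $e_{ab}$ for the matrix units. The module over $G_{3,3}$ in~\cite[Example~1.2]{BOO} has the pattern
\[ m'_1=m_1=e_{34},\qquad m'_2=e_{24}+e_{33},\qquad m_2=m'_3=e_{33},\qquad m_3=0. \]
The difference $m'_2-m_1=e_{24}+e_{33}-e_{34}$ is initially positive, although it has a negative entry.
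\end{example}

\subsection{Positive dictionaries}

\begin{corollary}\label{cor:three}
For $h\le3$, the monoid $\Mon(G_{n,h})$ is finitely generated and does not depend on the field. Whether a given integer-valued function has a realizable positive multiple can be decided in polynomial time.
\end{corollary}

\begin{proof}
For $h=3$, the pairs consisting of a function and a pattern as in Theorem~\ref{thm:three} are the integer points of a rational polyhedral cone, which does not involve the field. By Gordan's lemma they form a finitely generated monoid, and $\Mon(G_{n,3})$ is its projection. The system is homogeneous, so a positive multiple of $r$ is realizable exactly when the system for $r$ has a rational solution. This is a linear program with $O(n^3)$ unknowns and constraints. The cases $h<3$ follow by restriction and by extension by zero.
\end{proof}

\begin{corollary}\label{cor:band}
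Let $h\ge3$, and let $r$ be defined on the pairs $(s,i)\le(t,j)$ of $G_{n,h}$ with $j-i\le2$. Then $r$ extends to a rank invariant if and only if its restriction to any three consecutive rows is realizable. The functions with this property form a finitely generated monoid that does not depend on the field.
\end{corollary}

\begin{proof}
Necessity is clear. For sufficiency, realize the rows $j-1,j,j+1$ by
\[ A^j\twoheadrightarrow X^j\hookrightarrow B^j\twoheadrightarrow Y^j\hookrightarrow C^j,\qquad 2\le j\le h-1. \]
The one-parameter modules $Y^j$ and $X^{j+1}$ have the same rank invariant, so they are isomorphic. Use these isomorphisms to form the module $A^2\to B^2\to\dots\to B^{h-1}\to C^{h-1}$. The morphism entering $B^j$ has image $X^j$, and the one leaving $B^j$ has the same kernel as $B^j\to Y^j$. Hence its ranks agree with $r$. The last claim follows from Gordan's lemma, as before.
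\end{proof}

\section{Rank invariants and systems of flags}\label{sec:flags}

In this section we set up the translation used in the rest of the paper. A \emph{system of $h$ flags of length $\ell$} is a vector space $V$ with flags $0=G^j_0\subseteq\dots\subseteq G^j_\ell=V$, for $j\in[h]$. Its \emph{table} is the array
\[ \tau(i,a;j,b)=\dim(G^i_a\cap G^j_b). \]
Write $d(i,a)=\tau(i,a;i,a)$. Tables lie in the space $\Tab_{h,\ell}$ of symmetric real arrays that satisfy
\[ \tau(i,a;i,b)=d(i,\min(a,b)),\qquad \tau(i,0;j,b)=0,\qquad \tau(i,\ell;j,b)=d(j,b). \]

\begin{proposition}\label{prop:flags}
There is an injective linear map $\Phi$ with integer coefficients, from $\Tab_{h,\ell}$ to the functions on the comparable pairs of $G_{2h\ell+1,\,h}$, with the following property. Over any field, $\Phi(\tau)$ is realizable if and only if $\tau$ is the table of a system of flags.
\end{proposition}

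\begin{proof}
Number the columns from $0$ to $2h\ell$, and let $\lfloor x\rceil=\min(\ell,\max(0,x))$. Define
\[ \Phi(\tau)\big((x,i),(y,j)\big)=d(i,a)-\tau(i,a;j,b),\qquad a=\lfloor x-(h-i)\ell\rceil,\quad b=\lfloor y-(2h-j)\ell\rceil. \]

Given a system of flags, put $F(x,j)=G^j_{\lfloor x-(h-j)\ell\rceil}$ and $K(x,j)=G^j_{\lfloor x-(2h-j)\ell\rceil}$, so that $K\subseteq F$. Both families increase with $x$. They also increase with $j$, because $F(x,j)\ne0$ implies $F(x,j+1)=V$, and likewise for $K$. So $M=F/K$ is a module. Its rank from $p$ to $q$ is $\dim F(p)-\dim(F(p)\cap K(q))$, which means that $\Rk M=\Phi(\tau)$.

Conversely, suppose $\Rk M=\Phi(\tau)$. All ranks within the column $h\ell$ are equal, so the maps in this column are isomorphisms. Use them to identify its spaces with a single space $V$. For $0\le a\le\ell$, let
\[ p_{j,a}=((h-j)\ell+a,\ j),\qquad q_{j,a}=((2h-j)\ell+a,\ j), \]
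and put $G^j_a=\im(M(p_{j,a})\to V)$ and $K^j_a=\ker(V\to M(q_{j,a}))$. Both spaces have dimension $d(j,a)$. For $i\le j$, the rank from $p_{i,a}$ to $q_{j,b}$ shows that
\[ \dim(G^i_a\cap K^j_b)=\tau(i,a;j,b). \]
Taking $(i,a)=(j,b)$ gives $G^j_b=K^j_b$, so the flags $G^j$ have table $\tau$. The same ranks determine $\tau$ linearly, so $\Phi$ is injective.
\end{proof}

\begin{example}
A plane contains four distinct lines if and only if the field has at least three elements. So realizability over $G_{17,4}$ depends on the field, in contrast with Corollary~\ref{cor:three}.
\end{example}

\section{Four rows: no finite dictionary}\label{sec:four}

We first force a commutation relation using five flags, two of which are never compared with each other. We then show that four flags can simulate such a configuration. Throughout, a \emph{condition} is a homogeneous linear equation with integer coefficients in the entries of a table. For members $Z,Z'$ of the flags, the statements $Z\subseteq Z'$ and $Z\cap Z'=0$ are conditions.

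\subsection{Five flags and a pair of commuting operators}\label{sec:commuting}
Consider a vector space $X$ with three flags
\[ A_0\subseteq A_1\subseteq\dots\subseteq A_5,\qquad B_1\subseteq\dots\subseteq B_5,\qquad C_1\subseteq\dots\subseteq C_5\subseteq C_6, \]
and two subspaces $P,P'$. In this subsection we list only these members, so $A_0$ need not be zero. Put $\gamma=\dim A_1$. We call the configuration \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}
\item $\dim X=6\gamma$, $\dim P=\dim P'=3\gamma$, and $\dim A_i=\dim B_i=\dim C_i=i\gamma$ for $1\le i\le5$.
\item $A_2\cap B_4=B_2\cap A_4=C_2\cap A_4=C_2\cap B_4=B_2\cap C_4=0$.
\item Each of $A_1,B_1,C_1$ lies in the members of index $5$ of the two other flags.
\item $\dim(A_3\cap B_3)=\dim(B_3\cap C_3)=\dim(C_3\cap A_3)=\gamma$.
\item For $Z\in\{P,P'\}$ and $i\in\{1,2\}$, each of $Z\cap A_{2i}$, $Z\cap B_{2i}$, $Z\cap C_{2i}$ has dimension $i\gamma$.
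\item $P'\cap A_1=0$ and $\dim(P\cap A_3)=\dim(P'\cap A_3)=\gamma$.
\item $A_0\subseteq P$, $\dim A_0=\dim(A_1\cap P)$, $P\subseteq C_6$, and $A_2\subseteq C_6$.
\end{enumerate}
None of these conditions compares $P$ with $P'$. Define
\[ \delta=\dim(A_0\cap C_4),\qquad e=\dim X-\dim C_6 . \]

\begin{lemma}\label{lem:commuting}
In an admissible configuration, $\delta=0$ implies $e=0$. For every $\nu\ge1$, there is an admissible configuration with $\delta=1$ and $e=\nu$.
\end{lemma}

\begin{proof}
We put an admissible configuration in normal form, one condition at a time.

\emph{The members of indices $2$ and $4$.} By (1) and (2), we have $X=A_2\oplus W'\oplus B_2$, where $W'=A_4\cap B_4$. The space $C_2$ projects isomorphically onto $A_2$ and onto $B_2$. Identify these three spaces and call them $W$. Then $X=W\times W'\times W$, and
\[ A_4=W\times W'\times0,\qquad B_4=0\times W'\times W,\qquad C_2=\{(w,\sigma w,w):w\in W\} \]
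for some $\sigma\colon W\to W'$. Since $C_4$ is a complement of $B_2$, it is the kernel of a map
\[ \lambda(w_1,w_2,w_3)=w_3-\beta w_2-Tw_1 . \]
The inclusion $C_2\subseteq C_4$ gives $T=1-\beta\sigma$. Put $T'=1-\sigma\beta$, an endomorphism of $W'$.

\emph{The members of indices $1$ and $5$.} Each of the six spaces in (3) is given by a subspace of $W$ of dimension $\gamma$. The inclusions $A_1\subseteq B_5\supseteq C_1\subseteq A_5\supseteq B_1\subseteq C_5$ force these subspaces to be one and the same subspace $O$. That is,
\begin{gather*}
A_1=O\times0\times0,\qquad B_1=0\times0\times O,\qquad C_1=\{(w,\sigma w,w):w\in O\},\\
A_5=W\times W'\times O,\qquad B_5=O\times W'\times W,\qquad C_5=\lambda^{-1}(O).
\end{gather*}
The remaining inclusion $A_1\subseteq C_5$ says that $TO\subseteq O$.

\emph{The members of index $3$.} The map $w\mapsto w_2-\sigma w_1$ identifies $C_4/C_2$ with $W'$. Thus
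\[ A_3=W\times N\times0,\qquad B_3=0\times N_1\times W,\qquad C_3=\{w\in C_4:w_2-\sigma w_1\in N_2\}, \]
where $N,N_1,N_2\subseteq W'$ have dimension $\gamma$. We have $A_3\cap B_3\cong N\cap N_1$ and $B_3\cap C_3\cong N_1\cap N_2$, so (4) gives $N=N_1=N_2$. The elements of $C_4\cap A_4$ are the vectors $(-\beta v,T'v,0)$, and for such a vector $w_2-\sigma w_1=v$. Hence $C_3\cap A_3\cong\{v\in N:T'v\in N\}$, and the last part of (4) says that $T'N\subseteq N$.

\emph{The subspaces $P$ and $P'$.} By (5), the space $P$ meets the first and third factors of $X$ in dimension $\gamma$. It meets the middle factor $A_4\cap B_4$ in dimension at least $2\gamma+2\gamma-3\gamma=\gamma$. So $P$ is a product of three subspaces of dimension $\gamma$. The equality $\dim(P\cap C_2)=\gamma$ then gives
\[ P=U\times Y\times U,\qquad \sigma U\subseteq Y. \]
The equality $\dim(P\cap C_4)=2\gamma$ says that $\lambda(P)$ has dimension $\gamma$. As $\lambda(P)$ contains $U$, we get $\lambda(P)=U$, that is, $\beta Y\subseteq U$. In the same way $P'=U'\times Y'\times U'$, with $\sigma U'\subseteq Y'$ and $\beta Y'\subseteq U'$. Condition (6) now reads
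\[ W=U'\oplus O,\qquad W'=Y\oplus N=Y'\oplus N. \]

\emph{The two remaining members.} By (7), we have $A_0=(U\cap O)\times0\times0$ and $C_6=\lambda^{-1}(O_+)$ for some $O_+\supseteq O+U+TW$. Therefore
\begin{equation}\label{eq:delta-e}
\delta=\dim(U\cap O\cap\ker T),\qquad e=\dim W/O_+ .
\end{equation}

We can now prove the first claim. Write $\chi$ for the characteristic polynomial. The maps $\beta\sigma|_U$ and $\sigma\beta|_Y$ are the two products of a pair of square matrices, so they have the same characteristic polynomial. The same holds for $U'$ and $Y'$. Using the three direct sum decompositions above, we obtain
\[ \chi(T|_U)=\chi(T'|_Y)=\chi(T'|_{W'/N})=\chi(T'|_{Y'})=\chi(T|_{U'})=\chi(T|_{W/O}). \]
Consequently, $T$ has the same characteristic polynomial on the kernel $U\cap O$ and on the cokernel $W/(U+O)$ of the equivariant map $U\to W/O$. If $\delta=0$, then $T$ is invertible on the kernel, hence also on the cokernel. It follows that $O+U+TW=W$, so $e=0$.

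For the second claim, let $E$ be the vector space dual of $\field[x,y]/(x,y)^\nu$, with the transposed commuting actions of $x$ and $y$. Then $\ker x\cap\ker y$ has dimension $1$, and $E/(xE+yE)$ has dimension $\nu$. Take $W=W'=E\oplus E$, $\sigma=1$ and $\beta=1-x$, so that $T=T'=x$. Put
\[ U=Y=E\oplus0,\quad U'=Y'=0\oplus E,\quad N=\{(v,v):v\in E\},\quad O=\{(v,yv):v\in E\}, \]
and $O_+=E\oplus(xE+yE)$. All these subspaces are invariant under $x$; for $O$, this is because $x$ and $y$ commute. The formulas above then define an admissible configuration with $\gamma=\dim E$. By~\eqref{eq:delta-e}, it has $\delta=1$ and $e=\nu$.
\end{proof}

\subsection{From five flags to four}
For a vector space $X$, let $V=X^4/\Delta$, where $\Delta$ is the diagonal and the factors are indexed by $\mathbb Z/4$. For subspaces $Z_0,\dots,Z_3\subseteq X$, write $[Z_0,Z_1,Z_2,Z_3]_i$ for the image in $V$ of the product that has $Z_k$ in the factor $i+k$. Sums of such subspaces are computed factor by factor, and
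\begin{equation}\label{eq:box}
\dim[Z_0,Z_1,Z_2,Z_3]_i=\sum_k\dim Z_k-\dim\bigcap_kZ_k .
\end{equation}

For each $i\in\mathbb Z/4$, consider the two-step flag $p_i=[X,0,0,0]_i\subseteq l_i=[X,X,0,0]_i$. It divides $V$ into three \emph{layers}, which we call $a_i,b_i,c_i$ from bottom to top. The subspaces of $V$ in these layers are
\[ a_i(Z)=[Z,0,0,0]_i,\qquad b_i(Z)=[X,Z,0,0]_i,\qquad c_i(Z)=[X,X,Z,0]_i, \]
for $Z\subseteq X$. Say that the following pairs of layers are \emph{linked}:
\begin{equation}\label{eq:linked}
(b_i,a_{i+1}),\qquad(c_i,b_{i+1}),\qquad(a_i,c_{i+2}),\qquad(a_i,c_{i+1}),\qquad(b_i,b_{i+2}).
\end{equation}
If $Z$ is placed in the first layer of a linked pair and $Z'$ in the second, the sums of the two resulting subspaces are, respectively,
\[ [X,Z+Z',0,0]_i,\quad[X,X,Z+Z',0]_i,\quad[Z+Z',0,X,X]_i,\quad[Z,X,X,Z']_i,\quad[X,Z,X,Z']_i . \]
By~\eqref{eq:box}, each has dimension $\dim(Z+Z')$ plus a fixed multiple of $\dim X$. So for linked layers, $\dim(Z\cap Z')$ is a fixed linear expression in the table of flags that contain these subspaces.

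\begin{lemma}\label{lem:simulate}
There are a rational linear subspace $\Lambda\subseteq\Tab_{4,20}$ and linear forms $\delta,e$ on it with the following property. The values of $(\delta,e)$ on the tables in $\Lambda$ are exactly the values of $(\delta,e)$ on admissible configurations.
\end{lemma}

\begin{proof}
Given an admissible configuration on $X$, refine the four flags $p_i\subseteq l_i$ by placing one of $A,B,C,P,P'$ in each layer, as follows:
\[
\begin{array}{c|cccc}
 i&0&1&2&3\\\hline
 a_i&A&P&B&P'\\
 b_i&C&B&C&A\\
 c_i&B&A&A&B
\end{array}
\]
Each resulting flag has length at most $20$, and we pad it by repeating $V$. The layers that carry the same letter are connected by linked pairs:
\[ A:\ (a_0,c_1),(a_0,c_2),(c_2,b_3);\qquad B:\ (a_2,c_3),(a_2,c_0),(c_0,b_1);\qquad C:\ (b_0,b_2). \]
Moreover, any two different letters other than $P,P'$ occur in a linked pair:
\[
\begin{array}{lll}
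A,B:\ (b_3,b_1),&A,C:\ (c_1,b_2),&B,C:\ (c_3,b_0),\\
P,A:\ (a_1,c_2),&P,B:\ (a_1,c_3),&P,C:\ (b_0,a_1),\\
P',A:\ (a_3,c_1),&P',B:\ (a_3,c_0),&P',C:\ (b_2,a_3).
\end{array}
\]
Let $\Lambda$ be defined by the following conditions on four flags whose members are labelled in this way.
\begin{itemize}
\item $\dim V=3\dim p_i$, $\dim l_i=2\dim p_i$, $p_{i+1}\subseteq l_i$ and $p_i\cap l_{i+1}=0$, for all $i$.
\item Along each of the first seven linked pairs, corresponding members $Z,Z'$ satisfy $\dim Z=\dim Z'=\dim(Z\cap Z')$.
\item Conditions (1)--(7) of Section~\ref{sec:commuting} hold, with intersections read off the last nine linked pairs.
\end{itemize}
The forms $\delta$ and $e$ are read off in the same way. By construction, every admissible configuration gives a table in $\Lambda$ with the same values of $\delta$ and $e$.

Conversely, take any system of four flags whose table lies in $\Lambda$. The first group of conditions gives $l_i=p_i\oplus p_{i+1}$ and $V=p_i\oplus p_{i+1}\oplus p_{i+2}$ for all $i$. Hence the kernel $X$ of the sum map $\bigoplus_ip_i\to V$ projects isomorphically onto each $p_i$. These projections identify $V$ with $X^4/\Delta$. Every member of a layer is then of the form $a_i(Z)$, $b_i(Z)$ or $c_i(Z)$ for a unique $Z\subseteq X$. By the second group of conditions, layers with the same letter carry the same flag in $X$. By the third group, the resulting configuration is admissible.
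\end{proof}

\subsection{The cone of rank invariants}

\begin{theorem}\label{thm:four}
Over every field, the cone $\Cone(G_{n,h})$ is not finitely generated when $n\ge161$ and $h\ge4$. In particular, $G_{n,h}$ has no finite positive dictionary.
\end{theorem}

\begin{proof}
Restriction maps $\Cone(G_{n,h})$ linearly onto $\Cone=\Cone(G_{161,4})$, since modules can be extended by zero. So it is enough to treat $\Cone$.

Suppose $\Cone$ is finitely generated. Then it is generated by finitely many rank invariants. It is therefore a rational polyhedral cone, and each of its rational points has a realizable positive multiple. With $\Phi$ as in Proposition~\ref{prop:flags}, the cone $\Lambda\cap\Phi^{-1}(\Cone)$ is also rational and polyhedral. Choose rational generators $\tau_1,\dots,\tau_k$ for it, scaled so that each $\Phi(\tau_i)$ is realizable. By Proposition~\ref{prop:flags}, each $\tau_i$ is a table.

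By Lemmas~\ref{lem:commuting} and~\ref{lem:simulate}, each $\tau_i$ satisfies either $\delta(\tau_i)>0$ or $\delta(\tau_i)=e(\tau_i)=0$. So there is a constant $c$ such that $e\le c\,\delta$ holds on the generators, and hence on all of $\Lambda\cap\Phi^{-1}(\Cone)$. But the same lemmas provide points of this cone with $\delta=1$ and $e$ arbitrarily large, a contradiction.
\end{proof}

\begin{corollary}\label{cor:thick}
Let $d\ge2$ and $N\ge1$. There is a finitely presented module over $\R^d$ whose rank invariant is not a finite non-negative real combination of rank invariants of modules of pointwise dimension at most $N$.
\end{corollary}

\begin{proof}
Embed $G=G_{161,4}$ in a coordinate plane of $\R^d$. Every module over $G$ is the restriction of a finitely presented module over $\R^d$, namely its left Kan extension. Only finitely many rank invariants over $G$ have all their values at most $N$. If the claim failed, these would generate $\Cone(G)$.
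\end{proof}

\section{Five rows: universality}\label{sec:five}

The \emph{rank function} of an arrangement of subspaces $U_1,\dots,U_m$ is $f(S)=\dim\sum_{i\in S}U_i$, for $S\subseteq[m]$. We always set $f(\varnothing)=0$, and we write $f(i)$ for $f(\{i\})$. To encode $f$ by five flags, we make a separate copy of $U_i$ for every subset that contains $i$. Two flags keep the copies apart, two measure the dimensions of their sums, and the fifth certifies that copies of the same subspace agree.

\begin{theorem}\label{thm:five}
For every $m\ge1$ one can compute an integer $n$ and an injective linear map $\Theta$ with integer coefficients, from functions on the non-empty subsets of $[m]$ to functions on the comparable pairs of $G_{n,5}$, with the following property. Over any field, $\Theta(f)$ is realizable if and only if $f$ is the rank function of an arrangement of $m$ subspaces.
\end{theorem}

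\begin{proof}
By Proposition~\ref{prop:flags}, it suffices to construct an injective linear map $\Psi$ into some $\Tab_{5,\ell}$ such that $\Psi(f)$ is a table exactly when $f$ is a rank function. We then take $\Theta=\Phi\circ\Psi$.

List the non-empty subsets of $[m]$ as $S_1,S_2,\dots$, and let $I=\{(i,r):i\in S_r\}$. The \emph{first order} on $I$ is lexicographic in $(i,r)$, and the \emph{second order} is lexicographic in $(r,i)$. For $T\subseteq I$, let $\bar T\subseteq[m]$ be its set of first coordinates, and put
\[ u=f([m]),\qquad d(T)=\sum_{(i,r)\in T}f(i),\qquad w(T)=d(T)-\sum_{i\in\bar T}f(i). \]

\emph{From arrangements to flags.} Given an arrangement, let $U=\sum_iU_i$. Let $D=\bigoplus_{k\in I}D_k$, where $D_{(i,r)}$ is a copy of $U_i$, and write $D_T=\bigoplus_{k\in T}D_k$. Let $\ev\colon D\to U$ be the sum map, and let $W$ be the kernel of the natural map $D\to\bigoplus_iU_i$. Note that $W\subseteq\ker\ev$. In $V=D\oplus U$, consider the following five flags, padded to length $\ell=|I|+1$:
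\begin{itemize}
\item $L_T=D_T\oplus U$, for $T$ an initial segment of the first order;
\item $R_T=D_T\oplus U$, for $T$ a final segment of the first order;
\item $P_T=D_T$, for $T$ an initial segment of the second order;
\item $P'_T$, the graph of $\ev|_{D_T}$, for $T$ a final segment of the second order;
\item the single subspace $W$.
\end{itemize}
Empty segments are allowed. The dimensions are $u+d(I)$ for $V$, $u+d(T)$ for $L_T$ and $R_T$, $d(T)$ for $P_T$ and $P'_T$, and $w(I)$ for $W$. The intersections have the following dimensions:
\begin{equation}\label{eq:fivetable}
\begin{aligned}
\dim(L_T\cap R_{T'})&=u+d(T\cap T'),\\
\dim(Z_T\cap Z'_{T'})&=d(T\cap T')&&\text{for }Z\in\{L,R\},\ Z'\in\{P,P'\},\\
\dim(P_T\cap P'_{T'})&=d(T\cap T')-f(\overline{T\cap T'}),\\
\dim(W\cap Z_T)&=w(T)&&\text{for }Z\in\{L,R,P,P'\}.
\end{aligned}
\end{equation}
These expressions are linear in $f$, and we use them to define $\Psi(f)$ for arbitrary $f$. Every $S_r$ is of the form $\bar T$ for an interval $T$ of the second order, so $\Psi$ is injective.

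\emph{From flags to arrangements.} Now take any system of five flags with table $\Psi(f)$, and name its members as above. By the first line of~\eqref{eq:fivetable}, $L_\varnothing=R_\varnothing$. Call this space $U$. For $k\in I$, write $L_{\le k}$, $L_{<k}$ and $R_{\ge k}$ for the members given by the corresponding segments of the first order. Put
\[ D_k=(L_{\le k}\cap R_{\ge k})/U\subseteq V/U . \]
This space has dimension $d(\{k\})$. Since $L_{<k}\cap R_{\ge k}=U$, the $D_k$ are independent. Counting dimensions gives $V/U=\bigoplus_kD_k$, $L_T/U=D_T$ and $R_T/U=D_T$. Write $D=V/U$.

Let $Z$ be one of the members $P_T$ or $P'_T$. The second line of~\eqref{eq:fivetable} gives $Z\cap U=0$. For $k\in T$, it also gives
\[ \dim(Z\cap L_{\le k}\cap R_{\ge k})\ge\dim(Z\cap L_{\le k})+\dim(Z\cap R_{\ge k})-\dim Z=d(\{k\}). \]
So the image of $Z$ in $D$ contains $D_k$ for all $k\in T$. By dimension, $Z$ maps isomorphically onto $D_T$.

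In particular, $P_I$ and $P'_I$ are complements of $U$. Identify $P_I$ with $D$. Then $P'_I$ is the graph of a linear map $\ev\colon D\to U$. Moreover, $P_T=D_T$, and $P'_T$ is the graph of $\ev|_{D_T}$. The third line of~\eqref{eq:fivetable} now says that
\begin{equation}\label{eq:intervals}
\dim\ev(D_T)=f(\bar T)\qquad\text{for every interval $T$ of the second order.}
\end{equation}

The fourth line gives $W\subseteq P_I\cap P'_I=\ker\ev$. Fix $i\in[m]$. Let $I_i$, $T$ and $T'$ be the sets of elements of $I$ whose first coordinate is equal to $i$, at most $i$, and at least $i$, respectively. Then
\[ \dim(W\cap D_{I_i})=\dim(W\cap L_T\cap R_{T'})\ge w(T)+w(T')-w(I)=d(I_i)-f(i). \]
Hence $U_i=\ev(D_{I_i})$ has dimension at most $f(i)$. On the other hand, for each $k\in I_i$, the space $\ev(D_k)$ has dimension $f(i)$ by~\eqref{eq:intervals}. So $\ev(D_k)=U_i$ for all $k\in I_i$. Finally, apply~\eqref{eq:intervals} to the interval $\{(i,r):i\in S_r\}$. This gives $\dim\sum_{i\in S_r}U_i=f(S_r)$ for every $r$, as required.
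\end{proof}

K\"uhne and Yashfe~\cite{KY} proved the following for any fixed field. There is no algorithm that, given a finite matroid with rank function $\rho$, decides whether $c\rho$ is the rank function of a subspace arrangement for some integer $c\ge1$.

\begin{corollary}\label{cor:five}
Fix a field. There is no algorithm that, given $n$ and a signed barcode over $G_{n,5}$, decides whether some positive integer multiple of it is realizable. Furthermore, there are signed barcodes on five rows that are realizable exactly in characteristic $2$, and others that are realizable exactly in the other characteristics.
\end{corollary}

\begin{proof}
We have $c\,\Theta(\rho)=\Theta(c\rho)$, and the signed barcode of a function can be computed by inclusion-exclusion. So the first claim follows from Theorem~\ref{thm:five} and~\cite{KY}. For the second, apply $\Theta$ to the rank functions of the Fano and non-Fano matroids~\cite{Oxley}.
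\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Dictionaries and test sets}
In~\cite[Section~8.2]{BOO}, a distinction is made between the dictionary over which a rank invariant is decomposed and the test set on which it is evaluated. Our results describe a trade-off between the two. If the test set consists of the rectangles that meet at most three rows, then every grid has a finite dictionary with non-negative coefficients (Corollary~\ref{cor:band}). If rectangles that meet four rows are included, then on large grids a finite dictionary must use signs (Theorem~\ref{thm:four}).

\subsection{Limitations of the criterion on three rows}
The dictionary in Corollary~\ref{cor:three} comes from Gordan's lemma. We do not have an explicit list of its members, and we make no claim that decompositions over it are unique or stable. We also do not know whether $\Mon(G_{n,3})$ is saturated, that is, whether an integer-valued function with a realizable positive multiple is itself realizable. If it is, realizability on three rows can be decided in polynomial time.

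\subsection{Between four and five rows}
The threshold for finite dictionaries is exactly four rows. For universality we only know that it is four or five. The proof of Theorem~\ref{thm:five} compares all ten pairs among five flags, whereas the simulation in Lemma~\ref{lem:simulate} misses one pair. Whether the existence of a realizable multiple is decidable on four rows remains open. Theorem~\ref{thm:four} concerns the cone $\Cone(G_{161,4})$ itself, and we have not proved the corresponding statement for its closure. We have made no attempt to reduce the number of columns.

\end{document}
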